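\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\GG}{\mathbb G}
\newcommand{\EE}{\mathbb E}
\newcommand{\AAA}{\mathbb A}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\up}{{}^{*}\!}
\newcommand{\Aut}{\operatorname{Aut}}

\title{Limits of relatively hyperbolic groups with arbitrary parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be any non-elementary finitely generated relatively hyperbolic group. We show that a finitely generated group containing $\Gamma$ has the same universal theory as $\Gamma$, with constants, exactly when it embeds over $\Gamma$ in a group built in two stages. First each parabolic subgroup is enlarged to a universally equivalent group. Then one makes finitely many Lyndon extensions, which in the absence of torsion are extensions of centralizers. Kharlampovich and Myasnikov proved this for torsion-free groups with abelian parabolics. Here torsion is allowed and the parabolic subgroups are arbitrary; they need not be equationally Noetherian. The result follows from an embedding theorem for limit groups over any acylindrically hyperbolic group. As an application we prove a conjecture of Shahryari on limit groups over free products.
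\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal R$ be the class of finitely generated groups $\Gamma$ which are not virtually cyclic and are hyperbolic relative to a finite, possibly empty, collection of proper subgroups $P_1,\dots,P_m$. Our aim is to describe the limit groups over $\Gamma\in\mathcal R$ in terms of the limit groups over the $P_i$.

Kharlampovich and Myasnikov showed that limit groups over a free group embed in iterated extensions of centralizers \cite{KM1}, hence in Lyndon's completion \cite{Lyn}. In \cite{KM2}, using the work of Groves \cite{Gro}, they proved the same for torsion-free $\Gamma\in\mathcal R$ with free abelian parabolics. This is the theorem that we extend. An analogue for coherent right-angled Artin groups is proved in \cite{CDK}. For wider classes of groups other parts of the theory are available. Weidmann and Reinfeldt \cite{WR} constructed Makanin--Razborov diagrams over hyperbolic groups with torsion, and Heil \cite{Heil} constructed completions of resolutions over them. Jaligot and Sela \cite{JS} treated free products. Groves and Hull \cite{GH} developed the shortening argument for acylindrical actions and proved that $\Gamma$ is equationally Noetherian if the $P_i$ are. An embedding theorem for limit groups over $A*A$ was recently conjectured by Shahryari \cite{Sha}, who left it open even for $A$ of order three.

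\subsection{Limit groups and ultrapowers}

A $G$-group is a group containing a specified copy of $G$, and a $G$-homomorphism is one that fixes this copy pointwise. A $G$-group is \emph{$G$-universally equivalent} to $G$ if the two groups satisfy the same universal sentences with constants from $G$. It is \emph{$G$-discriminated} by $G$ if each of its finite subsets is mapped injectively by some $G$-homomorphism to $G$.

Fix a non-principal ultrafilter on $\mathbb N$ and write $\up G$ for the ultrapower of $G$. The following is standard; see \cite{BMR1} and \cite[Section 1.2]{KM2}.

\medskip\noindent
{\bf Theorem A.} {\it Let $G$ and $H$ be finitely generated. Then $H$ satisfies the universal theory of $G$ if and only if it embeds in $\up G$. If $H$ is a $G$-group, it is $G$-universally equivalent to $G$ if and only if it $G$-embeds in $\up G$. For equationally Noetherian $G$, these conditions mean that $H$ is discriminated, respectively $G$-discriminated, by $G$.}
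\medskip

A subset of an ultrapower is \emph{internal} if it is an ultraproduct of subsets. We use \L o\'s's theorem freely, and also \emph{saturation}: countably many internal sets with the finite intersection property have a common point.

\subsection{Lyndon extensions}

For an element $u$ of infinite order in a group $G$, put
$$E=E_G(u)=\{g\in G: gu^ng^{-1}=u^{\pm n}\text{ for some }n\ge1\}.$$
The sign defines a homomorphism $E\to\{\pm1\}$ with kernel $E^+$. Let $E$ act through this sign on a free abelian group $A$ of finite rank, and set
$$G(u;A)=G*_E(A\rtimes E).$$
We call $G(u)=G(u;\langle t\rangle)$ a \emph{Lyndon extension} of $G$. If $E=C_G(u)$, it is the usual extension of a centralizer.

The kernel of the retraction $G(u;A)\to G$ is the free product of the conjugates of $A$ indexed by $G/E$. In rank one it is a free group on the $G$-conjugates of $t^{\pm1}$, which we call \emph{letters}. Since $G$ permutes the letters, $G(u)$ acts on the Cayley tree of this free group, possibly with inversions. We call it the \emph{Cayley tree of $G(u)$}. Its vertex stabilizers are the conjugates of $G$.

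A homomorphism $\sigma:G\to G'$ with $\sigma(u)$ of infinite order extends to $\sigma_*:G(u;A)\to G'(\sigma u;A)$. By normal forms, $\sigma_*$ is injective if $\sigma$ is.

\subsection{Acylindrical actions}

Unless more is specified, $\Gamma$ denotes a group with a possibly infinite generating set whose Cayley graph is hyperbolic, with $\Gamma$ acting acylindrically on it. Every acylindrically hyperbolic group has such a set with a non-elementary action \cite[Theorem 1.2]{Osi3}. For $\Gamma\in\mathcal R$ we always use the union of the $P_i$ and a finite generating set \cite[Proposition 5.2]{Osi3}. The loxodromic elements are then those of infinite order that are not conjugate into any $P_i$ \cite{Osi1}.

We recall three facts; see \cite[Lemma 2.2]{Bow}, \cite[Lemma 6.5, Corollary 6.6]{DGO}, \cite[Lemma 6.8]{Osi3} and \cite{BF}. All constants depend only on the action.

\begin{enumerate}
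\item[(H1)] A non-loxodromic element is conjugate to one of uniformly bounded length. The stable translation lengths $\|u\|$ of loxodromic elements have a positive lower bound.
\item[(H2)] For loxodromic $u$, the group $E_\Gamma(u)$ is the unique maximal virtually cyclic subgroup containing $u$. Its finite subgroups have order at most a constant $\kappa$.
\item[(H3)] A loxodromic $u$ has a uniformly quasi-geodesic axis, along which $E^+_\Gamma(u)$ acts by translations up to a uniformly bounded error. There is a constant $c$ such that $g\in E_\Gamma(u)$ whenever the axis and its $g$-translate fellow-travel for length $c(\|u\|+1)$.
\end{enumerate}
The last assertion holds because otherwise many distinct elements $u^{-j}gu^{\pm j}g^{-1}$ would almost fix a long segment. We take $\kappa$ large compared with the acylindricity constants, and put $k=2(\kappa!)^2$. Since $E^+_\Gamma(u)$ is a semidirect product of a group of order at most $\kappa$ and $\Z$, the map $x\mapsto x^{k/2}$ is a homomorphism from $E_\Gamma^+(u)$ onto an infinite cyclic subgroup, on which $E_\Gamma(u)$ acts by the sign.

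Let $\GG=\up\Gamma$. An element $u\in\GG$ is \emph{loxodromic} if almost all its coordinates are. In this case put
$$\EE(u)=\{g\in\GG:gu^kg^{-1}=u^{\pm k}\},\qquad \AAA(u)=\{x^k:x\in\EE^+(u)\}.$$
The group $\AAA(u)$ is torsion-free abelian, central in $\EE^+(u)$, and of finite index in $\EE(u)$. Every $v\in\EE(u)$ of infinite order is loxodromic, with $\EE(v)=\EE(u)$. Hence distinct groups $\EE(u)$ meet in at most $\kappa$ elements. For $u\in G\le\GG$ we have $E_G(u)=G\cap\EE(u)$. A subgroup of some $\EE(u)$ is called \emph{elementary}.

Word length extends to a function $\GG\to\up\mathbb N$. Let $B$ be the subgroup of elements of finite length. A \emph{bounded subgroup} is a finitely generated subgroup of $\GG$ conjugate into $B$. These are the non-divergent limit groups of \cite{GH}. For a finite tuple $S$ let
$$\ell(S)=\min_x\sum_{s\in S}d(x,sx)\in\up\mathbb N,$$
the minimum being over vertices. Then $\langle S\rangle$ is bounded exactly when $\ell(S)$ is finite. By (H1), a non-loxodromic element generates a bounded subgroup.

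\begin{definition}
Let $G\le\GG$. A homomorphism $\sigma:G\to\GG$ is
\begin{enumerate}
\item \emph{admissible} if on each bounded subgroup it agrees with conjugation by some element of $\GG$;
\item \emph{faithful on} $W\subseteq G$ if it sends non-trivial elements of $W$ to non-trivial elements and loxodromic elements of $W$ to loxodromic elements, and \emph{faithful} if this holds for $W=G$;
\item \emph{proper} if it is admissible, and either is not faithful or maps some finitely generated unbounded subgroup onto a bounded one.
\end{enumerate}
A subgroup of $\GG$ is \emph{terminal} if it splits as a finite graph of groups with finite edge groups and bounded vertex groups, in which all its bounded subgroups are elliptic.
\end{definition}

\subsection{Big powers}

Call $G\le\GG$ \emph{small} if the lengths of its elements have an upper bound in $\up\mathbb N$. The group $B$ and all countable subgroups are small. The next statement is a form of the big powers argument of \cite{BMR2,KM2}.

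\begin{prop}\label{big}
Let $G$ be small and let $u\in G$ be loxodromic. For suitable $N\in\up\mathbb N$, the map $t\mapsto u^{kN}$ embeds $G(u)$ as a small subgroup of $\GG$, which meets $\EE(u)$ in $\langle t\rangle\rtimes E_G(u)$. An element that is hyperbolic on the Cayley tree of $G(u)$ is loxodromic and generates an unbounded subgroup.
\end{prop}

\begin{proof}
Let $\lambda$ be an infinite upper bound for the lengths in $G$, and put $N=\lambda^2$. The asymptotic cone of the Cayley graph of $\Gamma$, based at $1$ and rescaled by $kN\|u\|$, is a real tree. By (H1), $\lambda$ is infinitesimal at this scale. So $G$ fixes the base point, and $t$ translates by $1$ along a line through it. By (H3), the translates of this line by distinct cosets of $E_G(u)$ meet only at the base point. The Cayley tree of $G(u)$ therefore embeds in the cone, isometrically and equivariantly. All the assertions follow.
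\end{proof}

A \emph{tower over $G$} is a subgroup of $\GG$ obtained from $G$ by finitely many applications of Proposition \ref{big}. In particular $G(u;A)$ can be realized as a tower, with $A\le\AAA(u)$. In a tower over $G$, every non-loxodromic element of infinite order is conjugate into $G$. Consequently an element is loxodromic if its image under the retraction to $G$ is.

\begin{lemma}\label{functor}
A faithful admissible homomorphism $\psi:G\to G'$ between small subgroups extends to a faithful admissible homomorphism from any tower over $G$ to some tower over $G'$.
\end{lemma}

\begin{proof}
The map $\psi_*:G(u)\to G'(\psi u)$ is injective and embeds one Cayley tree in the other, so it is faithful by Proposition \ref{big}. A bounded subgroup of $G(u)$ has no hyperbolic element, so it fixes a vertex or the midpoint of an edge. It is therefore conjugate into $G$ in $G(u;\langle t^{1/2}\rangle)$. Both the inclusion and $\psi_*$ extend to homomorphisms from this group to $\GG$, because $k/2$-th powers provide the square roots. Thus $\psi_*$ is admissible.
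\end{proof}

\subsection{Main results and the plan of the proof}

Let $\Gamma\in\mathcal R$. The groups $P_i$ are finitely generated \cite{Osi1}. For each $i$ choose a finitely generated $P_i$-group $Q_i$ that is $P_i$-universally equivalent to $P_i$, and put
$$\Gamma_Q=(\cdots(\Gamma*_{P_1}Q_1)*_{P_2}\cdots)*_{P_m}Q_m .$$
A \emph{Lyndon group over $\Gamma$} is the last term of a chain
$$\Gamma_Q=G_0<G_1<\dots<G_n,\qquad G_{j+1}=G_j(u_j),$$
in which $u_j\in G_j$ has infinite order and is not conjugate into any $Q_i$. Our main result is the following.

\medskip\noindent
{\bf Theorem B.} {\it Let $\Gamma\in\mathcal R$.
\begin{enumerate}
\item {\rm[With constants]} A finitely generated $\Gamma$-group is $\Gamma$-universally equivalent to $\Gamma$ if and only if it $\Gamma$-embeds in a Lyndon group over $\Gamma$.
\item {\rm[No constants]} A finitely generated group satisfies the universal theory of $\Gamma$ if and only if it embeds in a Lyndon group over $\Gamma$.
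\end{enumerate}}

If $\Gamma$ is torsion-free with free abelian parabolics, then $Q_i=P_i\times\Z^{r_i}$ and all the steps are extensions of centralizers. This case is \cite[Theorem C]{KM2}. If the $P_i$ are equationally Noetherian, so is $\Gamma$ \cite[Theorem D]{GH}. Theorem B then describes the finitely generated groups discriminated by $\Gamma$, that is, the coordinate groups of irreducible algebraic sets over $\Gamma$.

The proof has three steps. The first two, proved in Section 3, hold for every acylindrical action as in Section 1.3.

\medskip\noindent
{\bf Theorem C.} {\it Let $L\le\GG$ be finitely generated.
\begin{enumerate}
\item The elementary subgroups of $L$ are finitely generated.
\item $L$ is finitely presented relative to finitely many bounded subgroups, and every bounded subgroup of $L$ is conjugate in $L$ into one of them.
\item There is no infinite chain $L\to L_1\to L_2\to\cdots$ of proper epimorphisms between subgroups of $\GG$.
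\end{enumerate}}

\noindent
{\bf Theorem D.} {\it Every finitely generated subgroup of $\GG$ has a faithful admissible homomorphism to a tower over a terminal group.}
\medskip

The third step is proved in Section 4.

\medskip\noindent
{\bf Theorem E.} {\it Suppose that $\Gamma\in\mathcal R$ or that $\Gamma$ is torsion-free. Then every terminal group has a faithful admissible homomorphism to a tower over $B$.}
\medskip

In particular, every limit group over a torsion-free acylindrically hyperbolic group embeds in an iterated extension of centralizers of a non-divergent one. Two examples in Section 4 mark the limits of these results. The analogue of Theorem B for discrimination fails for general parabolics, and Theorem E fails for general acylindrical actions with torsion.

We use the shortening argument of Rips and Sela \cite{RS}. The chain argument for Theorem C is Sela's \cite{Sel}, with elliptic subgroups controlled as in \cite{JS,GH}. We do not use abelian JSJ decompositions or NTQ systems. Instead we shorten with finitely many automorphisms, and recover the group from its shortening quotient by repeatedly twisting along new letters. With torsion, the automorphisms of a surface piece need not be products of the available twists. Proposition \ref{surface} deals with this difficulty.

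\section{Twists and modular automorphisms}

In this section $L$ is a finitely generated subgroup of $\GG$.

\subsection{Twists}

\begin{definition}
A \emph{twist} of $L$ is a homomorphism $\theta:L\to L(u;A)$, with $u\in L$ loxodromic, whose composition with the retraction to $L$ is the identity. A subgroup $H\le L$ is \emph{$\theta$-rigid} if $\theta(H)$ is conjugate into $L$ in $L(u;\frac12A)$. For a set $\Theta$ of twists, \emph{$\Theta$-rigid} means $\theta$-rigid for all $\theta\in\Theta$. A twist is \emph{admissible} if all bounded subgroups of $L$ are rigid for it.
\end{definition}

Applying the retraction shows that, on a rigid subgroup, $\theta$ is conjugation by an element of $L(u;\frac12A)$.

Let $\sigma:L\to\GG$ send $u$ to a loxodromic element, and let $\eta:A\to\AAA(\sigma u)$ be a homomorphism. Together they define a map $L(u;A)\to\GG$, whose composition with $\theta$ we denote by $\sigma^{\theta,\eta}$. That map extends to $L(u;\frac12A)$. Hence
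\begin{equation}\label{conj}
\sigma^{\theta,\eta}\text{ is conjugate to }\sigma\text{ on every }\theta\text{-rigid subgroup.}
\end{equation}
If $\sigma$ is the inclusion and the values of $\eta$ are $k$-th powers of elements of $E_L^+(u)$, we obtain an endomorphism of $L$, called a \emph{specialization} of $\theta$. The conjugators in \eqref{conj} then lie in $L$.

Choose a basis $t_1,\dots,t_r$ of $A$. Adjoining $t_j$ last exhibits $L(u;A)$ as a Lyndon extension. Let $T_j$ be its Cayley tree, subdivided, with $L$ acting through $\theta$. We call $T_1,\dots,T_r$ the \emph{trees of $\theta$}.

\begin{lemma}\label{trees}
Let $\Theta$ be a finite set of twists.
\begin{enumerate}
\item A subgroup is $\theta$-rigid if and only if it is elliptic in every tree of $\theta$.
\item The edge stabilizers of these trees are elementary.
\item Every elementary subgroup of $L$ is generated by a $\Theta$-rigid subgroup and a finite set.
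\end{enumerate}
\end{lemma}

\begin{proof}
(1) An element of the kernel of the retraction moves the base vertex of $T_j$ by the sum of the absolute values of the $j$-th coordinates of its syllables. So if $H$ is elliptic in all the $T_j$, then $\theta(H)$ has bounded orbits in the Bass--Serre tree of $L*_E(A\rtimes E)$, and is conjugate into a factor. If that factor is $A\rtimes E$, the group acts on $A$ by maps $x\mapsto a\pm x$ with bounded orbits, and so fixes a point of $\frac12A$. Thus $H$ is rigid. The converse is clear.

(2) The image under $\theta$ of an edge stabilizer is conjugate into $A\rtimes E$. Apply the retraction.

(3) An infinite elementary subgroup $H$ has an infinite cyclic normal subgroup $\langle y\rangle$. If $y$ is hyperbolic in $T_j$, then $H$ preserves its axis. Otherwise the fixed set of $y$ is a point or lies in a single translate of the axis of $t_j$, since distinct conjugates of $A\rtimes E$ have finite intersection. So in each tree $H$ fixes a point or preserves a line. The kernel of the action on these finitely many lines is $\Theta$-rigid, and the quotient is finitely generated.
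\end{proof}

Let $Z(L,\Theta)$ be the set of homomorphisms $L\to\GG$ that agree with a conjugation on each $\Theta$-rigid subgroup. Fixing $d$ generators of $L$, we regard it as a subset of $\GG^d$. The next lemma replaces equational Noetherianity.

\begin{lemma}\label{internal}
If $\Theta$ is finite, then $Z(L,\Theta)$ is internal.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_n$ be all the trees of the twists in $\Theta$. For $H\le L$, let $Z(H)$ be the set of homomorphisms $H\to\GG$ that are conjugations on its $\Theta$-rigid subgroups. Let $\mathcal F$ be the class of subgroups generated by a finite set and finitely many $\Theta$-rigid elementary subgroups.

First, an elementary $H\le L$ has a finite subset on which the members of $Z(H)$ are determined. By Lemma \ref{trees}(3) it suffices to check this for infinite rigid $H\le\EE(u)$. Take a non-trivial element of $H\cap\AAA(u)$ and representatives of the cosets of $H\cap\AAA(u)$. An element of $\GG$ centralizing these lies in $\EE^+(u)$, so it centralizes $H$.

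We now prove, by descending induction on $j$, that if $H\in\mathcal F$ is elliptic in $T_1,\dots,T_j$, then for every finite $W\subseteq H$ the restrictions to $W$ of members of $Z(H)$ form an internal set. For $j=n$ this set is a conjugacy class of tuples.

For $j<n$, the group $H$ acts on a subtree of $T_{j+1}$ with finite quotient. Each vertex group $H_v$ is generated by a finite set, the incident edge groups, and conjugates of some of the given elementary subgroups of $H$ \cite[Section 1]{Gui}. So $H_v\in\mathcal F$ by Lemma \ref{trees}. Rigid subgroups of $H$ are conjugate into vertex groups. A member of $Z(H)$ therefore amounts to members of the $Z(H_v)$ and images of the stable letters, compatible on the edge groups. By the previous paragraph, compatibility is expressed by finitely many equations. These equations and the elements of $W$ involve only finitely many elements of the $H_v$, so the induction hypothesis applies. The case $j=0$, $H=L$ is the lemma.
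\end{proof}

\subsection{Modular automorphisms}

Let $\Theta$ be a finite set of admissible twists, and let $W\subseteq L$ be a finite set containing the elements $u$ of these twists. A \emph{$(\Theta,W)$-quotient} is an admissible epimorphism $\pi:L\to\bar L\le\GG$, faithful on $W$, to which every $\theta\in\Theta$ descends. This means that there is a twist $\bar\theta:\bar L\to\bar L(\pi u;A)$ with $\bar\theta\pi=\pi_*\theta$. Write $\bar\Theta$ for the set of these twists. The identity is a $(\Theta,W)$-quotient.

\begin{definition}
An automorphism $\varphi$ of $L$ is \emph{$(\Theta,W)$-modular} if, for every $(\Theta,W)$-quotient $\bar L$, both $\varphi$ and $\varphi^{-1}$ induce endomorphisms of $\bar L$ that agree with an inner automorphism on each $\bar\Theta$-rigid subgroup. It is \emph{modular} if this holds for some $(\Theta,W)$.
\end{definition}

This property survives enlarging $\Theta$ and $W$, and composing with inner automorphisms. A specialization of $\theta$ induces a specialization of $\bar\theta$. Hence $\varphi$ is modular whenever $\varphi$ and $\varphi^{-1}$ are, up to inner automorphisms, specializations of an admissible twist.

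Our twists and automorphisms all come from one construction. A \emph{star splitting} is an action of $L$ on a bipartite tree in which bounded subgroups are elliptic and one class of vertices is a single orbit $Ly$. The other vertices are called \emph{nodes}. Let $H$ be the stabilizer of $y$, let $P\ne\emptyset$ be the set of its neighbours, and fix a node $o$.

A \emph{cocycle} with values in a group $L'\ge L$ is a map $z:P\times P\to L'$ such that
$$z(p,q)z(q,r)=z(p,r),\qquad z(xp,xq)=xz(p,q)x^{-1}\quad(x\in H).$$
By translating and multiplying along paths, it extends to all pairs of nodes, and the identities then hold for $x\in L$. The formula
\begin{equation}\label{cocycle}
w\longmapsto z(o,wo)\,w
\end{equation}
defines a homomorphism $L\to L'$. On the stabilizer of a node $p$ it is conjugation by $z(o,p)$. Changing $o$ changes it by a conjugation.

For any group $H$ acting on a set $P$, let $\mathcal M(H,P)$ consist of the pairs $(\varphi,g)$ with $\varphi\in\Aut(H)$ and $g:P\to H$ satisfying
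$$g(xp)=\varphi(x)g(p)x^{-1}.$$
This is a group under $(\varphi,g)(\varphi',g')=(\varphi\varphi',\,p\mapsto\varphi(g'(p))g(p))$. In a star splitting such a pair gives the cocycle $z(p,q)=g(p)^{-1}g(q)$. The resulting map \eqref{cocycle}, denoted $\hat\varphi$, is up to conjugation the usual extension to $L$ of the vertex automorphism $\varphi$, with conjugators $g(p)$ on the edge groups. Thus $\hat\varphi\in\Aut(L)$, and we obtain a homomorphism $\mathcal M(H,P)\to\operatorname{Out}(L)$.

\subsection{Surfaces}

Let $\Sigma<\operatorname{Isom}(\HH^2)$ be a lattice without reflections whose orbifold carries an arational measured foliation, with dual tree $Y$. Boundary components are regarded as cusps. Let $\Aut^*(\Sigma)$ be the group of type-preserving automorphisms of $\Sigma$. We use the surface case of the shortening argument, \cite[Section 5]{RS} and \cite[Section 4]{WR}:

\begin{enumerate}
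\item[(S)] There are $\varphi_n\in\Aut^*(\Sigma)$ and $y_n\in Y$ such that $d(y_n,\varphi_n(x)y_n)\to0$ for every $x\in\Sigma$.
\end{enumerate}
The $\varphi_n$ can be taken in any subgroup of finite index: pass to a subsequence lying in one right coset, and multiply on the right by a fixed element.

By a \emph{curve} we mean a closed geodesic $\gamma$ whose lifts form a family $\mathcal L_\gamma$ of disjoint lines, each with stabilizer preserving the orientation of $\HH^2$. These are the geodesic representatives of the two-sided essential non-peripheral simple closed curves that do not bound M\"obius bands. A doubled arc between two cone points of order two is allowed.

Curves exist. Indeed, after removing the cone points, the only surfaces without curves are the thrice-punctured sphere and the twice-punctured projective plane, and neither carries an arational foliation. Moreover, given finitely many curves, some curve fills the orbifold together with each of them. This is the argument of Kobayashi and Luo \cite{MM}. Fix a curve $\alpha$. By (S), every projective limit of the curves $\varphi_n(\alpha)$ has the same support as the foliation. So does every projective limit of essential simple closed curves disjoint from them. For large $n$ the latter must therefore cross each given curve.

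\begin{prop}\label{surface}
Consider a star splitting in which $H$ has a finite normal subgroup $K$ with $H/K=\Sigma$ as above. Suppose that the stabilizers $H_p$, for $p\in P$, and the bounded subgroups of $H$ have finite or parabolic images in $\Sigma$. Then $\Aut^*(\Sigma)$ has a subgroup of finite index each of whose elements is induced by a pair $(\varphi,g)\in\mathcal M(H,P)$ with $\hat\varphi$ modular.
\end{prop}

\begin{proof}
Elements of $H$ with hyperbolic image generate unbounded subgroups, so they are loxodromic. Take $o\in P$, and choose an equivariant map $\iota$ from $P$ to the union of $\HH^2$ and the parabolic points.

\smallskip
\emph{Step 1. Twists along curves.}
For a curve $\gamma$, let $D_\gamma$ be the tree whose vertices are the lines of $\mathcal L_\gamma$ and the complementary regions, with edges given by incidence. Let $u_\gamma\in H$ translate along a line $l\in\mathcal L_\gamma$. Orient both edges at $l$ from one side of $l$ towards the other, and label both by $t\in L(u_\gamma)$. Extend the labelling $H$-equivariantly, giving reversed edges inverse labels. This is consistent because an element preserving $l$ exchanges its sides exactly when it reverses its direction.

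Products of labels along paths give, through $\iota$, a cocycle on $P$. By \eqref{cocycle} we obtain a twist $\theta_\gamma:L\to L(u_\gamma)$. A bounded subgroup either fixes a node or is conjugate to a subgroup of $H$ fixing a vertex of $D_\gamma$. So $\theta_\gamma$ is admissible.

If $\gamma$ and $\beta$ fill, let $X_{\gamma\beta}\subset D_\gamma\times D_\beta$ be the union of the squares $e\times e'$, where $e$ and $e'$ are edges at crossing lines. Its vertices have three types: the regions, the segments and the crossing points of the arrangement $\mathcal L_\gamma\cup\mathcal L_\beta$. Every edge lies in two squares. After deleting the vertices corresponding to cusp regions, it is a plane.

For a set $\mathcal C$ of curves, let $\Delta_{\mathcal C}$ be the group of homeomorphisms of $\partial\HH^2$ which preserve, for each $\gamma\in\mathcal C$, the set of pairs of endpoints of lines in $\mathcal L_\gamma$. If $\mathcal C$ contains a filling pair $\gamma,\beta$, this group acts freely on the squares of $X_{\gamma\beta}$, so it contains $\Sigma$ with finite index. Let $\Delta$ be the group obtained from the set of all curves. Then $\Delta=\Delta_{\mathcal C}$ for some finite $\mathcal C$. Fix such a $\mathcal C$, and a curve $\beta$ that fills with each member of $\mathcal C$.

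Put $\Theta=\{\theta_\gamma:\gamma\in\mathcal C\cup\{\beta\}\}$. Call two distinct lines of an arrangement $\mathcal L_\gamma\cup\mathcal L_\beta$ \emph{neighbours} if both meet a common compact closed cell. There are finitely many orbits of such pairs. Let $W$ contain $K$, the elements $u_\gamma$ and $u_\beta$, and a lift of a generator of each cusp group up to conjugacy. For each orbit of neighbours, also include the commutator of the $k$-th powers of elements translating along the two lines.

Let $\pi:L\to\bar L$ be a $(\Theta,W)$-quotient. Then neighbours determine distinct groups $\EE(\cdot)$ under $\pi$. Elements with non-trivial parabolic image retain infinite order: use $W$ if they are loxodromic, and admissibility otherwise.

\smallskip
\emph{Step 2. The surface persists in $\bar L$.}
This step adapts the construction of enclosing groups by Fujiwara and Papasoglu \cite{FP}. Fix $\gamma\in\mathcal C$ and write $X=X_{\gamma\beta}$. Let $\bar T_\gamma$ be the Cayley tree on which $\bar L$ acts through $\bar\theta_\gamma$. Products of labels define equivariant maps from $D_\gamma$ and from the set of nodes to $\bar T_\gamma$, and similarly for $\beta$. We obtain an $H$-equivariant map $f:X\to\bar T_\gamma\times\bar T_\beta$ taking squares to squares. Put $C=\bar L\cdot f(X)$. This complex is connected, since the translates of $f(X)$ adjacent to a node all contain the image of that node.

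Consecutive $\beta$-lines crossing a line $l\in\mathcal L_\gamma$ carry letters that are neither equal nor inverse. So the path in $D_\beta$ traced by $l$ maps onto a line in $\bar T_\beta$, namely the axis of an element translating along $l$. Hence the fibre of $C$ over the midpoint of an edge of $\bar T_\gamma$ is a union of axes of elements fixing that edge. The stabilizer of the edge is elementary, so these elements have commuting powers and their axes coincide. Each non-empty fibre over a midpoint is therefore a single line. The same holds with the two trees exchanged.

It follows that every edge of $C$ lies in exactly two squares. The fibres over vertices of $\bar T_\gamma$ are also connected: a path in $C$ leaving such a fibre returns over the same edge, and that excursion can be replaced by a path in the fibre. Thus $C$ is a tree of trees. It is simply connected, and as a subcomplex of a product of trees it is non-positively curved. So it is CAT(0).

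The map $f$ sends each link of $X$ onto a component of a link of $C$ by a covering. We check that these coverings are injective. At a segment or a crossing point the link has length four, the least possible length of a cycle in a link of $C$. At a compact region the bordering lines are neighbours, so the incident edges remain distinct. At a cusp region, non-injectivity would make an element of infinite order fix a square of $C$. But the stabilizer of a square lies in two distinct groups $\EE(\cdot)$, so has order at most $\kappa$.

Thus $f$ is a local isometry into a CAT(0) complex, and hence an embedding. We identify $X$ with its image. Since $K\subseteq W$, the map $\pi$ is injective on $H$, and we identify $H$ with its image too. Two translates of $X$ with a common edge coincide, because every edge lies in exactly two squares.

\smallskip
\emph{Step 3. The stabilizer of $X$.}
Let $\hat H\le\bar L$ be the stabilizer of $X$. By Step 2, it consists of the elements taking some edge in the image of $D_\beta$ to an edge in that image. So it does not depend on $\gamma\in\mathcal C$. The kernel of its action on $X$ has order at most $\kappa$, and $H$ has finite index in it.

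Since $\Sigma$ is not a Euclidean group, $X$ has a vertex whose link does not have length four. All such vertices are regions. Propagating from one of them across squares shows that $\hat H$ preserves the three types of vertices, so it permutes the lines of each family. Uniformizing the singular flat surface $X$, with its cusp vertices deleted, gives an action of $\hat H$ on $\partial\HH^2$ which extends that of $\Sigma$ and preserves both families of pairs of endpoints. This action is determined by conjugation on a normal subgroup of finite index contained in $H$. So it too is independent of $\gamma$. We obtain a homomorphism $\hat H\to\Delta_{\mathcal C}=\Delta$, with kernel of order at most $\kappa$, through which the actions on the complexes $X_{\gamma\beta}$ factor.

\smallskip
\emph{Step 4. The automorphisms.}
The following choices do not depend on $\pi$. A finite-by-Fuchsian group is virtually torsion-free, so we can choose a torsion-free subgroup $H_1\le H$ of finite index. Put $n=\kappa[\Delta:\Sigma][H:H_1]$, and let $H_2$ be the intersection of the subgroups of index at most $n!$ in $H_1$. Choose a characteristic subgroup $\Delta_0\le\Delta$ of finite index inside the image of $H_2$, and identify it with its lift to $H_2$. For every $\pi$ we have $[\hat H:H_1]\le n$, so the normal core of $H_1$ in $\hat H$ contains $H_2$. This core injects into $\Delta$. Hence $\Delta_0$ is normal in $\hat H$, and $\hat H$ acts on it through $\Delta$.

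Fix one complex $X=X_{\gamma\beta}$, with vertex set $X^0$, and regard $\iota$ as a map $P\to X^0$. Call $(\varphi,g)\in\mathcal M(\Delta,X^0)$ \emph{deep} if $g$ takes values in $\Delta_0$. Then $\varphi$ is trivial modulo $\Delta_0$. The deep pairs form the kernel of a homomorphism to the finite group $\mathcal M(\Delta/\Delta_0,\Delta_0\backslash X^0)$.

The group $\Aut^*(\Sigma)$ acts on the circle and permutes the curves, so it acts on $\Delta$ by automorphisms. There are finitely many conjugacy classes of finite subgroups and cusp stabilizers in $\Delta$, and each of these groups has finite outer automorphism group. So a subgroup of finite index in $\Aut^*(\Sigma)$ acts by a conjugation on every vertex stabilizer of $X$. Its elements are first coordinates of pairs in $\mathcal M(\Delta,X^0)$. A smaller subgroup of finite index comes from deep pairs.

A deep pair $(\varphi,g)$ gives the pair $(\varphi',g\iota)\in\mathcal M(H,P)$, where $\varphi'(x)=(\varphi(\bar x)\bar x^{-1})x$ and $\bar x$ is the image of $x$ in $\Sigma$. It remains to show that its extension to $L$ is $(\Theta,W)$-modular.

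Given $\pi$, label each oriented edge $(v,v')$ of $X$ by $g(v)^{-1}g(v')\in\Delta_0$. This labelling is $\hat H$-equivariant. Distinct translates of $X$ share no edge, so it extends $\bar L$-equivariantly to $C$. The product around each square is trivial and $C$ is simply connected. We therefore get an equivariant cocycle on the vertices of $C$. Formula \eqref{cocycle} defines from it an endomorphism of $\bar L$, which is induced by our automorphism of $L$ and is a conjugation on each vertex stabilizer of $C$.

A $\bar\Theta$-rigid subgroup fixes a point of the projection of $C$ to $\bar T_\gamma$. It then fixes a point of the fibre, which is a subtree of $\bar T_\beta$. As $\hat H$ preserves the types of vertices, the subgroup fixes a vertex of $C$. This gives the required property. The inverse pair is also deep, so the proof is complete.
\end{proof}

\section{Embeddings into towers over terminal groups}

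We prove Theorems C and D in this section.

\subsection{Shortening}

Given a finitely generated group, a family of subgroups and a number $\kappa$, there is a finite splitting relative to the family, with edge groups of order at most $\kappa$, whose vertex groups admit no further relative splitting of this kind. See \cite{Lin} and \cite[Section 3.3]{GL}. We call it a \emph{Linnell decomposition}. The proof of the next lemma uses a version of Scott's complexity.

\begin{lemma}\label{scott}
Let $V$ be finitely generated and let $\mathcal H_1\subseteq\mathcal H_2\subseteq\cdots$ be families of subgroups. If $V$ splits non-trivially over a group of order at most $\kappa$ relative to each $\mathcal H_n$, then it does so relative to their union.
\end{lemma}

\begin{proof}
After discarding some terms, the least possible order $\kappa'$ of an edge group is independent of $n$. Let $T_n$ be the minimal tree of a Linnell decomposition for $\mathcal H_n$ and $\kappa'$. All its edge groups have order $\kappa'$. To such a tree attach the number $2b+p$, where $b$ is the first Betti number of the quotient graph and $p$ counts its vertices with group of order greater than $\kappa'$. This number depends only on the collection of elliptic subgroups. Collapsing an orbit of edges either preserves that collection or decreases the number.

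The vertex groups of $T_n$ are elliptic in $T_{n+1}$. Blowing up the vertices of $T_{n+1}$ by means of their actions on $T_n$ gives a minimal tree that has the same elliptic subgroups as $T_n$ and collapses onto $T_{n+1}$. Hence the collection of elliptic subgroups of $T_n$ is eventually constant.
\end{proof}

Let $L\le\GG$ be finitely generated and not terminal. Its Linnell decomposition relative to the bounded subgroups has an unbounded vertex group $V$. Fix a finite generating tuple $S$ of $V$.

\begin{lemma}\label{shorten}
There is a modular automorphism $\varphi$ of $L$ with $\ell(\varphi S)<\ell(S)$.
\end{lemma}

\begin{proof}
Take the asymptotic cone at scale $\lambda=\ell(S)$, based at a vertex realizing the minimum. Let $o$ be its base point. As usual, $V$ acts non-trivially and minimally on the subtree $T$ spanned by $Vo$. Bounded subgroups of $V$ are elliptic in $T$.

We recall the analysis of arc stabilizers; compare \cite[Section 4]{GH}. An element fixing an arc acts on a long inner part of an approximating geodesic as a translation, up to a uniformly bounded error. By acylindricity, an arc stabilizer of order greater than $\kappa$ contains an element $u$ for which this translation is much larger than the error. Then $u$ is loxodromic, $\|u\|/\lambda$ is infinitesimal, and the fixed set of $u$ in the cone is the limit of its axis. By (H3), the stabilizer of any subarc lies in $\EE^+(u)$ and fixes this whole line. Thus tripods and unstable arcs have stabilizers of order at most $\kappa$.

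By Lemma \ref{scott}, there is a finite family of bounded subgroups relative to which $V$ does not split over a group of order at most $\kappa$. Under these hypotheses Guirardel's theorem \cite[Theorem 5.1]{Gui} (see also \cite{AF}) decomposes $T$ as a graph of actions. Each non-degenerate piece $Y$, with stabilizer $H$, has one of three forms:
\begin{enumerate}
\item[(a)] $Y$ is an edge, which after subdivision is fixed pointwise by $H$ and does not contain $o$ in its interior;
\item[(b)] $Y$ is a line, on which $H$ acts with dense orbits through a finitely generated group;
\item[(c)] $Y$ is dual to an arational foliation on a conical hyperbolic $2$-orbifold, and $H$ acts through the orbifold group $\Sigma$.
\end{enumerate}
Euclidean orbifolds are included in (b). In (c) the kernel $K$ fixes a tripod, so $|K|\le\kappa$. The skeleton of the decomposition is the bipartite tree of pieces and attaching points. It is minimal, and bounded subgroups are elliptic in it. So its edge stabilizers have order greater than $\kappa$.

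Choose a piece $Y$ having a translate that meets some $[o,so]$, $s\in S$, in an arc. We build a star splitting of $L$ whose vertex $y$ is $Y$. If $o$ is not an attaching point, add to the skeleton a free orbit of leaves representing it. If an edge group of the Linnell decomposition at $V$ fixes only a vertex representing a piece, add an orbit of leaves with that stabilizer, representing a point of the piece that it fixes. Blow up $V$ in the Linnell decomposition to this tree, attaching the old edges at attaching points or at leaves of the second kind. Finally collapse all edges not incident to a translate of $y$.

The set $P$ has finitely many $H$-orbits. Each $p\in P$ determines a point of $Y$, which we denote by the same letter. Bounded subgroups of $H$ fix points of $Y$.

Suppose that the path from the node $o$ to $so$ crosses translates of $Y$ along $[p_1,q_1],\dots,[p_r,q_r]$. For a pair in $\mathcal M(H,P)$ with cocycle $z$ we have $\hat\varphi(s)=z_1\cdots z_rs$, where $z_i=z(p_i,q_i)$. The triangle inequality gives
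\begin{equation}\label{estimate}
d(o,\hat\varphi(s)o)\le d(o,so)-\sum_i\bigl(d(p_i,q_i)-d(p_i,z_iq_i)\bigr).
\end{equation}
The same inequality holds before rescaling, for any points $p_1,q_1,\dots,p_r,q_r$ occurring in this order on a geodesic from the base vertex to its image under $s$.

\smallskip
\emph{Case (a).} Write $Y=[p,q]$. Then $H\le\EE^+(u)$ for some $u\in H$ as above, and we may assume that $u$ translates in the direction from $q$ to $p$. The cocycle $z(p,q)=t$ defines an admissible twist. The pairs given by $\varphi=\mathrm{id}$, $g(p)=1$, $g(q)=u^{kj}$, for $j\in\Z$, yield specializations of this twist. So they yield modular automorphisms.

Apply \eqref{estimate} before rescaling, with $p_i,q_i$ representing distinct interior points of the crossed edges. These points are uniformly close to the axis of $z_i$, and their distance exceeds every finite multiple of $\|u\|$. Each summand is therefore at least $kj\|u\|$ minus a constant independent of $j$. By (H1), it is positive for a large integer $j$. Thus $\ell(\hat\varphi S)<\ell(S)$.

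\smallskip
\emph{Case (b).} Let $u\in H$ translate non-trivially along $Y$. It is loxodromic, and $H\le\EE(u)$ by (H3). Let $\Lambda<\mathbb R$ be the finitely generated group spanned by the differences $q-p$, for $p,q\in P$. The cocycle $z(p,q)=q-p$ defines a twist $\theta:L\to L(u;\Lambda)$. It is admissible, because a bounded subgroup of $H$ has finite orbits in $Y$.

Let $\Lambda_0\le\Lambda$ be the group of translations induced by the abelian group $\{x^k:x\in H\cap\EE^+(u)\}$, and choose a homomorphic section $\xi$ from $\Lambda_0$ to this group. Consider the automorphisms $\nu$ of $\Lambda$ with $(\nu-1)\Lambda\subseteq\Lambda_0$. Fix $p_0\in P$ and put
$$\eta=\xi\circ(\nu-1),\qquad g(p)=\eta(p-p_0),\qquad \varphi(x)=\eta(xp_0-p_0)\,x.$$
Since $\varphi\xi=\xi\nu$ on $\Lambda_0$, the map $\nu\mapsto(\varphi,g)$ respects products, and so is a homomorphism to $\mathcal M(H,P)$. The automorphisms $\hat\varphi$ are specializations of $\theta$, so they are modular. Moreover $d(p,z(p,q)q)=|\nu(q-p)|$ for the corresponding cocycle.

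It remains to make $\nu$ arbitrarily small on a basis of $\Lambda$. The group $\Lambda_0$ is dense in $\mathbb R$. Write $\Lambda=\Lambda_1\oplus\Lambda_2$, where $\Lambda_1$ contains $\Lambda_0$ with finite index. The Euclidean algorithm gives automorphisms of $\Lambda_1$ tending pointwise to zero. As after (S), they can be taken in the finite index subgroup where $(\nu-1)\Lambda_1\subseteq\Lambda_0$. On a basis of $\Lambda_2$ use the density of $\Lambda_0$. Now \eqref{estimate} gives the result.

\smallskip
\emph{Case (c).} By Proposition \ref{surface} and (S), there are pairs $(\varphi_n,g_n)$ with modular extensions such that $d(y_n,\varphi_n(x)y_n)\to0$ for all $x\in H$. An attaching point $p$ is fixed by some $x\in H\setminus K$. Then $g_n(p)p$ is the unique fixed point of $\varphi_n(x)$ in $Y$, so $d(y_n,g_n(p)p)\to0$.

If $o$ is an added leaf adjacent to a translate of $y$, we may assume $o\in P$. Changing $g_n(o)$ only composes $\hat\varphi_n$ with an inner automorphism. Since orbits in $Y$ are dense, we can arrange that $d(y_n,g_n(o)o)\to0$. The same then holds at each point $xo$, because $g_n(xo)xo=\varphi_n(x)g_n(o)o$.

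Hence $d(p,z_n(p,q)q)=d(g_n(p)p,g_n(q)q)\to0$ for all the pairs occurring, up to translation, in \eqref{estimate}. So $\hat\varphi_n$ shortens $S$ for large $n$.
\end{proof}

\begin{prop}\label{quotient}
Let $L\le\GG$ be finitely generated and not terminal. There are a pair $(\Theta,W)$, a finite set $\Phi$ of $(\Theta,W)$-modular automorphisms, and a proper homomorphism $\rho\in Z(L,\Theta)$ that is faithful on $W$, with the following property. Every internal subset of $Z(L,\Theta)$ which contains $\rho$ and is invariant under precomposition with $\Phi^{\pm1}$ contains the inclusion $L\to\GG$.
\end{prop}

\begin{proof}
Enumerate the modular automorphisms as $\varphi_1,\varphi_2,\dots$, and choose $(\Theta_n,W_n)$ for which the first $n$ are modular. Precomposition with these automorphisms permutes the internal set $Z(L,\Theta_n)$, and is given by words in the generators. We obtain an internal graph with edges joining $\sigma$ to $\sigma\varphi_i$, for $i\le n$. Let $O_n$ be the internal connected component of the inclusion, that is, the ultraproduct of its components in the coordinate graphs.

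Among the members of $O_n$ that are faithful on $W_n$, choose $\rho_n$ minimizing $\ell(\rho_nS)$. This is possible because they form a non-empty internal set. Each $\rho_n$ is admissible, and it suffices to show that one of them is proper.

Suppose that none is. Then $\rho_n\varphi_i$ is faithful, so $\ell(\rho_n\varphi_iS)\ge\ell(\rho_nS)$ for $i\le n$. Being an admissible homomorphism that is not proper is a conjunction of countably many internal conditions. By saturation there is such a homomorphism $\rho$ with $\ell(\rho\varphi_iS)\ge\ell(\rho S)$ for all $i$.

The isomorphism $L\to\rho(L)$ and its inverse are faithful and admissible. So it identifies the modular automorphisms of the two groups, and their Linnell decompositions. This contradicts Lemma \ref{shorten} for $\rho(L)$.
\end{proof}

\subsection{Proof of Theorem C}

Call a subgroup of $\GG$ \emph{tame} if all its finitely generated subgroups satisfy assertions 1 and 2 of Theorem C. Assertion 2 passes from the vertex groups to the fundamental group of a finite graph of groups, provided that the edge groups are finitely generated and the bounded subgroups are elliptic.

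\smallskip
\emph{Step 1. If all proper images of a finitely generated $L\le\GG$ are tame, then $L$ is tame.}

Suppose first that $L$ is terminal. Elementary subgroups of $B$ are virtually cyclic by (H1) and (H2). In a splitting over finite groups, an elementary subgroup is elliptic or virtually cyclic. So $L$ is tame.

Otherwise take $\Theta$ and $\rho$ from Proposition \ref{quotient}. Each $\Theta$-rigid subgroup is conjugate to a subgroup of $\rho(L)$, so it is tame. By Lemma \ref{trees}(3), the elementary subgroups of $L$ are finitely generated. Let $T_1,\dots,T_n$ be the trees of the twists in $\Theta$. A finitely generated subgroup of $L$ acts on each $T_j$ with finitely generated edge groups, and hence with finitely generated vertex groups. Descending induction on $j$ now proves assertion 2 for finitely generated subgroups that are elliptic in $T_1,\dots,T_j$. Thus $L$ is tame.

\smallskip
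\emph{Step 2. Limits of chains.}

Fix $L$. For a homomorphism $\sigma:L\to\GG$, let $D(\sigma)$ record which of the following statements hold, for $w\in L$ and finite $U\subseteq L$:
$$\sigma(w)=1,\qquad \sigma(w)\text{ is not loxodromic},\qquad \langle\sigma(U)\rangle\text{ is bounded}.$$
Write $\sigma\succeq\sigma'$ if $\sigma'=\rho\sigma$ for an admissible $\rho:\sigma(L)\to\GG$. Equivalently, $\sigma'$ is conjugate to $\sigma$ on each finite $U$ for which $\langle\sigma(U)\rangle$ is bounded. This relation is transitive and implies $D(\sigma)\subseteq D(\sigma')$. The inclusion is strict exactly when $\rho$ is proper.

Given a chain $\sigma_0\succeq\sigma_1\succeq\cdots$, saturation provides $\sigma_\infty$ with $\sigma_n\succeq\sigma_\infty$ for all $n$ and $D(\sigma_\infty)=\bigcup D(\sigma_n)$. Indeed, these requirements form countably many internal conditions, and any finitely many hold for $\sigma_n$ with $n$ large.

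We claim that \emph{if $\sigma_\infty(L)$ is tame, then $D(\sigma_n)=D(\sigma_\infty)$ for large $n$}. Lift generating sets of the bounded subgroups in assertion 2 to finite sets $U_j\subseteq L$. For large $n$ the groups $\langle\sigma_n(U_j)\rangle$ are bounded, so $\sigma_n$ and $\sigma_\infty$ are conjugate on each $\langle U_j\rangle$. The kernel of $\sigma_\infty$ is normally generated by its intersections with these subgroups and finitely many other elements. Hence $\ker\sigma_n=\ker\sigma_\infty$ for large $n$. All bounded subgroups and all non-loxodromic elements of $\sigma_\infty(L)$ are conjugate into the groups $\langle\sigma_\infty(U_j)\rangle$. This proves the claim. In this situation $\sigma_n(L)$ is also tame for large $n$, since tameness is determined by $D(\sigma_n)$.

\smallskip
\emph{Step 3. Conclusion.}

Suppose that $L$ is not tame. List the statements above as $d_1,d_2,\dots$, and let $\sigma_0$ be the inclusion. If possible, choose $\sigma_n\preceq\sigma_{n-1}$ with non-tame image and $d_n\in D(\sigma_n)$. Otherwise put $\sigma_n=\sigma_{n-1}$. By Step 2, the limit $\sigma_\infty(L)$ is not tame.

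A proper image of $\sigma_\infty(L)$ satisfies some statement $d_n\notin D(\sigma_\infty)$. By the choice made at stage $n$, that image is tame. This contradicts Step 1. So every finitely generated subgroup of $\GG$ is tame, and assertion 3 follows from Step 2. \qed

\subsection{Proof of Theorem D}

Let $L$ be finitely generated and not terminal, and take $\Theta,W,\Phi,\rho$ from Proposition \ref{quotient}. We construct a faithful admissible homomorphism from $L$ to a tower over $\rho(L)$. Theorem D then follows by repeating the construction, using Theorem C(3) and Lemma \ref{functor}.

The set $\Theta$ is non-empty, since $\rho$ is not a conjugation. Choose a sequence $\theta_0,\theta_1,\dots$ in which every member of $\Theta$ occurs infinitely often. Put $\rho_0=\rho$ and $G_0=\rho(L)$. If $\theta_i$ has target $L(u;A)$, define
$$G_{i+1}=G_i(\rho_iu;A),\qquad \rho_{i+1}=(\rho_i)_*\theta_i:L\to G_{i+1},$$
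with $G_{i+1}$ realized as a tower. The retraction to $G_i$ takes $\rho_{i+1}$ to $\rho_i$. So the kernels decrease, and an element with loxodromic image under $\rho_i$ has loxodromic image under $\rho_{i+1}$. In particular all $\rho_i$ are faithful on $W$, and the construction can be continued. By \eqref{conj}, each $\rho_i$ belongs to $Z(L,\Theta)$, so is admissible.

\begin{lemma}\label{separate}
The group $N=\bigcap_i\ker\rho_i$ is trivial.
\end{lemma}

\begin{proof}
By saturation there is a homomorphism $\pi:L\to\GG$ with kernel $N$, faithful on $W$, which is conjugate to $\rho$ on every finite set on which all the $\rho_i$ are conjugate to $\rho$. By saturation again, the last property extends to arbitrary subsets of $L$. In particular $\pi$ is admissible. Put $\bar L=\pi(L)$.

We check that each $\theta\in\Theta$ descends. For $w\in N$ write
$$\theta(w)=(g_1a_1g_1^{-1})\cdots(g_ra_rg_r^{-1})\,w,\qquad g_j\in L,\ a_j\in A.$$
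Whether $\pi_*\theta(w)$ is trivial depends only on which of the elements $\pi(g_j^{-1}g_l)$ centralize or invert $\pi(u)^k$. These finitely many conditions are the same for $\pi$ and for $\rho_i$ with $i$ large. Taking such an $i$ with $\theta_i=\theta$, we have $(\rho_i)_*\theta(w)=\rho_{i+1}(w)=1$. So $\pi_*\theta(w)=1$, and $\pi$ is a $(\Theta,W)$-quotient.

All the $\rho_i$ factor through $\bar L$, and the induced maps are obtained successively by the twists $\bar\theta_i$. By \eqref{conj} they are conjugate to one another on each $\bar\Theta$-rigid subgroup. The choice of $\pi$ now shows that $\rho$ lies in the set
$$Z'=Z(L,\Theta)\cap\{\sigma\pi:\sigma\in Z(\bar L,\bar\Theta)\}.$$
This set is internal by Lemma \ref{internal}, and it is invariant under $\Phi^{\pm1}$ by the definition of modularity. By Proposition \ref{quotient} it contains the inclusion of $L$. Hence $N=1$.
\end{proof}

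\begin{lemma}\label{ascent}
For every finitely generated $H\le L$, the map $\rho_i$ is faithful on $H$ for all large $i$.
\end{lemma}

\begin{proof}
We use induction on the number of twists in $\Theta$ for which $H$ is not rigid. If there are none, each $\rho_i$ is a conjugation on $H$.

Otherwise let $\theta:L\to L*_E(A\rtimes E)$ be such a twist, with $E=E_L(u)$. Choose a subtree $T_H$ of the Bass--Serre tree that contains the vertex fixed by $L$, is $\theta(H)$-invariant, and has finite quotient. Its edge stabilizers in $H$ are elementary, so finitely generated by Theorem C. Hence its vertex stabilizers are finitely generated.

Consider a vertex $v=gL$ of $T_H$, with $g$ in the kernel of the retraction. Its stabilizer $H_v$ is $\theta$-rigid, and $\theta(x)=gxg^{-1}$ for $x\in H_v$. By induction $\rho_i$ is faithful on $H_v$ for large $i$, and we consider only such $i$. The edges of $T_H$ at $v$ have the form $gxaE$, with $x\in H_v$ and $a$ in a finite subset of $L$. For $a,b$ in this subset put
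$$J_i=\{x\in H_v:\rho_i(a^{-1}xb)\in\EE(\rho_iu)\}.$$
Membership in $\EE(\rho_iu)$ means centralizing or inverting $\rho_i(u)^k$. So the sets $J_i$ decrease, and by Lemma \ref{separate} their intersection is $H_v\cap aEb^{-1}$.

We claim that they stabilize. Each $J_i$ is empty or a coset of
$$K_i=\{x\in H_v:\rho_i(x)\in\EE(\rho_i(bub^{-1}))\}.$$
If some $K_i$ is finite, the claim is clear. Otherwise let $j>i$ and take $y\in K_j\le K_i$ of infinite order. As $\rho_i$ is injective on $H_v$, the group $K_i$ normalizes $\langle y^k\rangle$. Then $\rho_j(K_i)\le\EE(\rho_jy)$, so $K_i=K_j$. The claim follows.

Take a large $i$ with $\theta_i=\theta$. By the claim, the map from $T_H$ to the Bass--Serre tree of $G_i(\rho_iu;A)$ is locally injective at the vertices $gL$. It is locally injective at the other vertices, since the edges there are indexed by $A$ in both trees. So it is an embedding.

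An element of $H\cap\ker\rho_{i+1}$ therefore fixes $T_H$, lies in some $H_v$, and is trivial. Now let $x\in H$ be loxodromic. If $x$ fixes a vertex $gL$, then $\rho_{i+1}(x)$ is loxodromic by induction. If it fixes a vertex of the other kind, its image has infinite order and lies in an elementary group. If it fixes no vertex, its image has infinite order and is not conjugate into $G_i$. In both of these cases the image is loxodromic too. Thus $\rho_{i+1}$, and every later map, is faithful on $H$.
\end{proof}

Taking $H=L$ completes the proof of Theorem D. \qed

\section{Embedding terminal groups into towers over $B$}

\subsection{The group $B$}

In this subsection $\Gamma\in\mathcal R$. We use two results of Osin on the relative Cayley graph \cite[Lemma 2.27 and Theorem 3.26]{Osi1}. A \emph{component} of a path is a maximal subpath labelled by elements of one $P_i$. Two $P_i$-components are \emph{connected} if they lie in the same coset of $P_i$, and a component connected to no other is \emph{isolated}. \emph{Absolute} length and distance refer to a finite generating set of $\Gamma$.

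\begin{enumerate}
\item[(O1)] An isolated component of a cycle represents an element whose absolute length is at most a constant times the length of the cycle.
\item[(O2)] Each vertex on a side of a geodesic triangle is at uniformly bounded absolute distance from a vertex on one of the other two sides.
\end{enumerate}

\begin{lemma}\label{amalgam}
The group $B$ is the amalgam of $\Gamma$ with the groups $\up P_i$ along the $P_i$. An element of $B$ that is hyperbolic on the Bass--Serre tree is loxodromic.
\end{lemma}

\begin{proof}
These subgroups clearly generate $B$. As in \cite[Proposition 1.1]{KM2}, suppose that a reduced word $\gamma_0q_1\gamma_1\cdots q_n\gamma_n$, with $n\ge1$ and $q_j\in\up P_{i_j}\setminus P_{i_j}$, is trivial. Write the $\gamma_j$ in the finite generating set. We get a cycle of finite length, and by (O1) no $q_j$ is isolated in it. Choose connected components $q_j,q_l$ with $l-j>0$ minimal. As the word is reduced, $l>j+1$. Closing up the subpath between them by at most one edge gives a cycle in which $q_{j+1}$ is isolated. This contradicts (O1).

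If $g$ is hyperbolic on the tree, the length $|g^n|$ grows linearly for $n\in\mathbb N$. So $|g^{2n}|-|g^n|$ is unbounded above. The usual local criterion for an isometry of a hyperbolic space then shows that almost all coordinates of $g$ are loxodromic.
\end{proof}

\begin{lemma}\label{finite}
Let $F\le B$ be finite, and suppose that $s^{-1}Fs\le B$ for some $s\in\GG\setminus B$. Then $F$ is conjugate in $B$ to a subgroup of $\Gamma$.
\end{lemma}

\begin{proof}
Let $v_0=1,v_1,\dots$, indexed by $\mathbb N$, be the initial vertices of a geodesic from $1$ to $s$. They lie in $B$. For $f\in F$, two opposite sides of the quadrilateral $1,s,fs,f$ have finite length. Applying (O2) twice shows that for large $i$ there is $j$, with $|j-i|$ bounded, such that $v_i\Gamma=fv_j\Gamma$.

The cosets $v_i\Gamma$ trace a path in the Bass--Serre tree of $B$. This path does not backtrack, because a geodesic uses at most one edge in each coset of $\up P_l$. So it either stops at a vertex fixed by $F$ or converges to an end fixed by $F$. A finite group fixing an end fixes a ray towards it. In both cases $F$ fixes some $v_i\Gamma$.
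\end{proof}

The conclusion of Lemma \ref{finite} holds trivially for any torsion-free $\Gamma$ as in Section 1.3.

\subsection{Proof of Theorem E}

We consider triples $(G,H,\chi)$ in which $G$ is a tower over $B$, $B\le H\le G$, and $\chi:H\to\GG$ is a homomorphism fixing $B$. We also require every non-loxodromic element of infinite order in $H$ to be conjugate in $H$ into $B$. One such triple is $(B,B,\mathrm{id})$.

\begin{lemma}\label{edge}
Let $F\le B$ be finite and let $s\in\GG$ satisfy $s^{-1}Fs\le B$. Every triple extends to one in which $H$ contains an element $\hat s$ with $\chi(\hat s)=s$ and $\hat s^{-1}f\hat s=s^{-1}fs$ for all $f\in F$.
\end{lemma}

\begin{proof}
Assume $s\notin B$, since otherwise we take $\hat s=s$. We are free to multiply $s$ on either side by elements of $B$, conjugating $F$ accordingly. By Lemma \ref{finite}, applied to $F$ and to $s^{-1}Fs$, we may assume that both groups lie in $\Gamma$. By \L o\'s's theorem some element of $\Gamma$ conjugates $F$ in the same way as $s$. So we may assume $s\in\up C$, where $C=C_\Gamma(F)$, and even $s\in\up C'$ for any chosen subgroup $C'\le C$ of finite index.

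Since $\up C\not\le B$, the group $C$ has unbounded orbits. It therefore contains a loxodromic element $u$ \cite[Theorem 1.1]{Osi3}. We find $\hat s$ in $G(u)$ and replace $H$ by $\langle H,\hat s\rangle$. The two cases resemble Andr\'e's small and large extensions \cite{And}.

Suppose that $C\le E_\Gamma(u)$. Take $C'=\langle u^k\rangle$ and $\hat s=t$. Then $\hat s$ centralizes $F$ and $\langle H,t\rangle=H(u)$. Since $\chi$ fixes $u$ and $s\in\AAA(u)$, the assignment $t\mapsto s$ extends $\chi$.

Otherwise the group $M=\bigcap_{c\in C}cE_\Gamma^+(u)c^{-1}$ is finite, contains $F$, and is normalized by $C$. Take $C'=C_C(M)$. Choose $c_1,\dots,c_r\in C$ in distinct cosets of $E_\Gamma(u)$, with $r\ge2$, whose conjugates of $E^+_\Gamma(u)$ already intersect in $M$. Put
$$t_j=c_jtc_j^{-1},\qquad w=t_1t_2^2\cdots t_r^r,\qquad \hat s=w^2.$$
Conjugation by $G$ permutes the letters. The stabilizer of $w$ is $M$, and the pattern of exponents shows that no $G$-conjugate of $w$ equals $w^{-1}$. In a product of two $G$-conjugates of $\hat s^{\pm1}$ that are not mutually inverse, less than half of each factor cancels. So the conjugates of $\hat s$, indexed by $G/M$, freely generate an undistorted subgroup of the free group on the letters. It follows that
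$$\langle H,\hat s\rangle=\langle H,\hat s\mid[\hat s,M]=1\rangle,$$
and $\hat s\mapsto s$ extends $\chi$.

In both cases, an element of infinite order in $\langle H,\hat s\rangle$ that is not conjugate in this group into $H$ is hyperbolic on the Cayley tree of $G(u)$. It is loxodromic by Proposition \ref{big}. So we again have a triple.
\end{proof}

Now let $L$ be terminal, with vertex groups $L_v$. Choose $c_v\in\GG$ with $c_vL_vc_v^{-1}\le B$. For an edge $e$ from $v$ to $v'$, let $\tau_e\in L$ be its stable letter, taken to be trivial on a maximal subtree. The element $s_e=c_v\tau_ec_{v'}^{-1}$ conjugates one copy of the edge group in $B$ to the other. Apply Lemma \ref{edge} to these elements in turn.

The assignments $x\mapsto c_vxc_v^{-1}$ for $x\in L_v$, and $e\mapsto\hat s_e$, respect the edge relations. On loops at a base vertex $v_0$ they define a homomorphism $\psi:L\to H\le G$ such that $\chi\psi$ is conjugation by $c_{v_0}$. Thus $\psi$ is injective. It is a conjugation on each vertex group, so it is admissible. If $x$ has infinite order and $\psi(x)$ is not loxodromic, then $\psi(x)$ is conjugate in $H$ to some $b\in B$. Applying $\chi$ shows that $x$ is conjugate to $b$, so $x$ is not loxodromic. Hence $\psi$ is faithful. \qed

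\subsection{Proof of Theorem B}

Consider a Lyndon group over $\Gamma$. By Theorem A we may assume $P_i\le Q_i\le\up P_i$. Lemma \ref{amalgam} embeds $\Gamma_Q$ in $B$, and shows that an element of infinite order in $\Gamma_Q$ is loxodromic unless it is conjugate in $\Gamma_Q$ into some $Q_i$. By Proposition \ref{big} and induction, each $G_j$ is a tower over $\Gamma_Q$ with the same property. So the Lyndon group $\Gamma$-embeds in $\GG$. With Theorem A this gives one implication in each part.

Conversely, let $H\le\GG$ be finitely generated. Theorems D and E and Lemma \ref{functor} give an admissible embedding $\psi$ of $H$ in a tower $G=\langle B,t_1,\dots,t_n\rangle$ over $B$.

If $\Gamma\le H$, we can arrange that $\psi$ fixes $\Gamma$. Indeed, $\Gamma$ is bounded, so $\psi|_\Gamma$ is conjugation by some $c\in\GG$. The group $\psi(\Gamma)$ is bounded and not elementary, so it fixes a vertex of the last Cayley tree. Descending through the tower and conjugating in $G$, we may assume $c\Gamma c^{-1}\le B$. Take a loxodromic $a\in\Gamma$ and an element $\gamma\in\Gamma\setminus E_\Gamma(a)$. Both $1$ and $c^{-1}$ lie at finite distance from the axes of $a$ and $\gamma a\gamma^{-1}$. By (H3) they lie at finite distance from each other. So $c\in B$, and we conjugate $\psi$ by $c^{-1}$.

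Finally, the generators of $\psi(H)$ and the elements $u_j$ used in building $G$ involve only finitely many elements of the groups $\up P_i$. Let $Q_i$ be generated by $P_i$ and those that lie in $\up P_i$. By Section 1.2, the subgroups $\langle\Gamma_Q,t_1,\dots,t_j\rangle$ form a chain of Lyndon extensions. The $u_j$ are loxodromic, so they are not conjugate into any $Q_i$. The last term is thus a Lyndon group over $\Gamma$ containing $\psi(H)$. \qed

\subsection{Consequences and examples}

\begin{cor}\label{relhyp}
Every Lyndon group over $\Gamma\in\mathcal R$ is hyperbolic relative to $Q_1,\dots,Q_m$ and finitely many finitely generated virtually abelian groups. Hence every finitely generated model of the universal theory of $\Gamma$ embeds in such a relatively hyperbolic group.
\end{cor}

\begin{proof}
Amalgamating a relatively hyperbolic group with a finitely generated overgroup of a peripheral subgroup preserves relative hyperbolicity, with the overgroup replacing that subgroup \cite[Theorem 0.1]{Dah}. This applies to $\Gamma_Q$. At each later step, $E_{G_j}(u_j)$ is either conjugate to one of the virtually abelian peripheral subgroups already created, or is the maximal virtually cyclic subgroup of a hyperbolic element. In the second case it can be added to the peripheral structure \cite{Osi2}. So the same theorem applies again.
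\end{proof}

An element $v\in G$ has the \emph{big powers property} if, for fixed $g_0,\dots,g_n\in G$ with $g_1,\dots,g_{n-1}\notin C_G(v)$, the product $g_0v^{a_1}g_1\cdots v^{a_n}g_n$ is non-trivial whenever all $|a_j|$ are large. The next statement is the BP-centralizer embedding conjecture of \cite{Sha}.

\begin{cor}
Let $A$ be a non-trivial finitely generated equationally Noetherian group without involutions, and let $H$ be finitely generated and discriminated by $A*A$. There is a non-trivial finitely generated group $Q$, discriminated by $A$, such that $H$ embeds in a group obtained from $Q*Q$ by finitely many steps
$$G\longmapsto G*_{\langle v\rangle}(\langle v\rangle\times\Z^r),$$
where $C_G(v)=\langle v\rangle$ and $v$ has the big powers property.
\end{cor}

\begin{proof}
Apply Theorem B to $\Gamma=A*A$. In its proof we may enlarge $Q_1$ and $Q_2$ to the same finitely generated subgroup $Q$ of $\up A$, which is discriminated by $A$. Every $\EE(u)$ is torsion-free abelian, so the Lyndon extensions are extensions of centralizers.

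By the proof of Corollary \ref{relhyp}, a non-cyclic centralizer being extended is conjugate to one created at an earlier step. Its extension can be merged with that step. This does not change the centralizers extended in between, since they are not conjugate to it. We may therefore assume that each step extends a cyclic centralizer $\langle v\rangle$, by a free abelian group. Then $v$ is a hyperbolic element of a relatively hyperbolic group $G$, with $E_G(v)=\langle v\rangle$. The big powers property follows from (H3) for $G$.
\end{proof}

We finish with the two examples announced in the introduction.

\begin{example}
Theorem B(1) becomes false if universal equivalence is replaced by discrimination, both for the given group and for the $Q_i$.

Let $P$ be the group of permutations of $\Z$ generated by the shift and the transposition $f=(0\ 1)$. Its Zariski topology is Hausdorff \cite{BGP}, so its irreducible closed subsets are points. Hence $P$ is the only $P$-group that is $P$-discriminated by $P$. Put $\Gamma=P*_{\langle f\rangle}S_3$, which is hyperbolic relative to $P$. Let $H=\Gamma*_{\langle f\rangle}S_3'$, where $S_3'$ is a second copy of $S_3$. By normal forms, the retractions sending $S_3'$ to $qS_3q^{-1}$, with $q$ in the infinite group $C_P(f)$, discriminate $H$.

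The modified theorem would $\Gamma$-embed $H$ in a tower over $\Gamma$ itself. But $C_\Gamma(f)\le P$, so $f$ commutes with no loxodromic element of $\GG$. It therefore fixes only the base vertex of each Cayley tree, and every finite subgroup of the tower containing $f$ lies in $\Gamma$. The subgroup $S_3'$ of $H$ does not.
\end{example}

\begin{example}
Theorem E fails for general acylindrical actions.

Take involutions $f_{n,j}$ for $n\ge1$ and $0\le j\le n$, and elements $a,a'$ of infinite order. Let $R$ be the free product of
$$P=\langle a\rangle\times\bigoplus_n\langle f_{n,0}\rangle,\qquad P'=\langle a'\rangle\times\bigoplus_n\langle f_{n,n}\rangle$$
and the remaining groups $\langle f_{n,j}\rangle$. Let $\Gamma$ be the multiple HNN extension of $R$ with stable letters conjugating $f_{n,j-1}$ to $f_{n,j}$. Generate $\Gamma$ by $R$ and the stable letters. The Cayley graph is quasi-isometric to the Bass--Serre tree, and the action is acylindrical. An element conjugating $f_{n,0}$ into $P'=C_\Gamma(a')$ has length at least $n$.

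Let $f=(f_{n,0})_n\in B$, and choose $s\in\GG$ with $sfs^{-1}\in\up P'$. If Theorem E held, Theorem D would give an admissible embedding $\psi$ of $\langle a,a',f,s\rangle$ in a tower over $B$. The subgroup $\langle a,a',f\rangle$ is bounded and not elementary, and $a$ fixes only one vertex of the Bass--Serre tree. So, as in Section 4.3, we could assume that $\psi$ fixes this subgroup. Retracting $\psi(s)$ to $B$ would give an element of finite length conjugating $f$ into $\up P'$, which is impossible.
\end{example}

\end{document}
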